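\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\def\rr{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\KL}{KL}

\title{Tverberg partitions that lose almost no volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar, Xue, and Sober\'on showed that about $d^2r/2$ convex bodies of volume one in $\rr^d$ can be split into $r$ parts whose convex hulls intersect in volume $d^{-d}$. We prove that $(2+\eps)(d+1)r$ bodies give volume $c(\eps)^d$. We also prove that $dr/\eps$ bodies, times logarithmic factors, give volume $1-\eps$. This number is optimal up to the logarithmic factors when $2^{-d}\le\eps\le 1/8$.
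\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Tverberg's theorem, \textit{any $(r-1)(d+1)+1$ points of $\rr^d$ can be divided into $r$ groups whose convex hulls share a point} \cite{Tv}. Its quantitative forms, which go back to \cite{So,RS}, ask for a large intersection when the points are replaced by large convex sets. For a finite family $\mathcal F$ of convex bodies in $\rr^d$ and $r\ge2$, let
\[
T_r(\mathcal F)=\max\ \vol\Big(\bigcap_{j=1}^r\conv(\cup\mathcal A_j)\Big),
\]
where the maximum is over all partitions of $\mathcal F$ into $r$ parts. Families may have repeated members.

Rolnick and Sober\'on \cite{RS} proved that $T_r(\mathcal F)\ge1-\eps$ for every sufficiently large family of bodies of volume one. Their proof approximates convex bodies by polytopes, and the size it requires is superexponential in $d$. A polynomial size was reached at the price of a much smaller volume.

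\begin{theoremp}[Sarkar, Xue, Sober\'on \cite{SXS}]
If $\mathcal F$ consists of $(r-1)\big(\frac{d(d+3)}2+1\big)+1$ convex bodies of volume one in $\rr^d$, then $T_r(\mathcal F)\ge d^{-d}$.
\end{theoremp}

The ellipsoid version of this theorem underlies the volumetric selection theorems of Dillon \cite{Di}. Its proof finds an ellipsoid in the intersection. A family of identical cubes shows that ellipsoids cannot certify more than $(C/\sqrt d)^d$. We use general convex bodies as witnesses, and improve both the number of sets and the volume. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

\begin{theorem}[Tverberg for volume with few sets]\label{thm:few}
Let $0<\eps\le1$. If $\mathcal F$ consists of at least $(2+\eps)(d+1)r$ convex bodies of volume one in $\rr^d$, then $T_r(\mathcal F)\ge e^{-Cd/\eps}$.
\end{theorem}

The coefficient $2$ cannot be lowered, since $2d(r-1)$ bodies guarantee no positive volume. With slightly more bodies, the loss almost disappears.

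\begin{theorem}[Nearly exact Tverberg for volume]\label{thm:main}
Let $\mathcal F$ consist of $mr$ convex bodies of volume one in $\rr^d$, where $m\ge C d\log^4m$ and $m\ge 3$. Then
\[
T_r(\mathcal F)\ge\exp\Big(-\frac{Cd\log m}{m}\,\min\{\log(mr),\,d\log m\}\Big).
\]
\end{theorem}

Here $m$ need not be an integer. For large $d$ and the number of bodies used in \cite{SXS}, Theorem \ref{thm:main} replaces $d^{-d}$ by
\[
\max\Big\{d^{-C\log d},\ 1-\frac{C\log d\,\log(dr)}{d}\Big\}.
\]
It also determines, up to logarithmic factors, how many bodies are needed to keep a fraction $1-\eps$ of the volume.

\begin{corollary}\label{cor}
Let $0<\eps\le1/8$, and let $n(d,r,\eps)$ be the least $n$ such that $T_r(\mathcal F)\ge1-\eps$ for all families of $n$ convex bodies of volume one in $\rr^d$. Then
\[
n(d,r,\eps)\le C\,\frac{dr}{\eps}\,\log^4\Big(\frac d\eps\Big)\min\{\log r,d\}.
\]
If $\eps\ge2^{-d}$, then also $n(d,r,\eps)\ge c\,dr/(\eps\log^2(1/\eps))$.
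\end{corollary}

The upper bound follows by substitution in Theorem \ref{thm:main}. The two theorems have different kinds of proof.

\begin{itemize}
\item \textbf{A variational proof.} For Theorem \ref{thm:few} we maximize a potential over weighted partial partitions. A second-order condition shows that many bodies are unused. A first-order condition then shows that most parts contain a multiple of a power mean of the unused bodies. Only classical tools are needed.
\item \textbf{A probabilistic proof.} For Theorem \ref{thm:main} we show that the geometric mean of a random sample is stable under deletions. Concentration of measure turns this random set into a fixed one. This proof relies on the logarithmic Minkowski inequality for centered bodies, from a recent preprint of Liu, Sun, and Xiong \cite{LSX}.
\end{itemize}

We give these proofs in Sections \ref{sec:var} and \ref{sec:prob}. Section \ref{sec:final} contains the lower bounds and the questions we leave open.

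We write $X\lesssim Y$ for $X\le CY$, and $h_K$ for the support function of $K$. Symmetric means symmetric about the origin. For a continuous $1$-homogeneous function $g$ that is positive away from $0$, let
\[
[g]=\{x:\langle x,u\rangle\le g(u)\text{ for all }u\}.
\]
Leftover bodies can be added to any part, so it is enough to find $r$ disjoint subfamilies. Besides basic Brunn--Minkowski theory \cite{Sch}, we use the following facts.

\begin{itemize}
\item[(F1)] If $K$ has centroid $a$ and $S=(K-a)\cap(a-K)$, then $K-a\subset dS$ \cite{Sch} and $\vol S\ge2^{-d}\vol K$ \cite{MP}.
\item[(F2)] The products $\vol(S)\vol(S^\circ)$ of any two symmetric convex bodies in $\rr^d$ differ by a factor of at most $C^d$ (Blaschke--Santal\'o, and \cite{BM}).
\item[(F3)] If $\pi$ is a log-concave probability measure and $h$ is a seminorm, then $\pi(h>ta)\le\pi(h>a)^{(t+1)/2}$ for $a>0$ and $t\ge1$ \cite{LS,Gu}.
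\item[(F4)] For probability measures $\nu,\pi$ we have $\E_\nu\phi\le\KL(\nu\|\pi)+\log\E_\pi e^{\phi}$, where $\KL$ is the relative entropy.
\end{itemize}

\section{Tverberg results with a variational proof}\label{sec:var}

\subsection{Power means of convex bodies}

Let $S_i$, $i\in F$, be finitely many symmetric convex bodies with support functions $h_i$. Put $\alpha=1/16$ and
\[
N_F=\big(\avg_{i\in F}h_i^{\alpha}\big)^{1/\alpha},\qquad W_F=[N_F].
\]
Part (a) below follows with $c=1$ from the logarithmic Brunn--Minkowski inequality \cite{OA}. We give a direct proof so that Theorem \ref{thm:few} does not depend on it.

\begin{lemma}\label{lem:power}
\textup{(a)} If $\vol S_i\ge v$ for all $i\in F$, then $\vol W_F\ge c^dv$.

\textup{(b)} At least half of the bodies satisfy $S_i\subset Cd^{17}W_F$.
\end{lemma}

\begin{proof}
(a) Let $K_i$ be symmetric bodies with Minkowski average $W$, and let $T>0$. The numbers $v_i=V(W,\dots,W,K_i)/\vol W$ have average one. Concavity of $t\mapsto\vol(W+tK_i)^{1/d}$ gives $\vol(TW+K_i)\le(1+v_i/T)^d\vol(TW)$. By symmetry and Brunn--Minkowski,
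\[
\vol(K_i)\vol(TW)=\int\vol\big(K_i\cap(x+TW)\big)\,dx\le\vol(TW+K_i)\vol(K_i\cap TW).
\]
So intersecting with $TW$ lowers the average of $\log\vol K_i$ by at most $d/T$.

Take a large $l_0$ and set $S_i^{l_0}=S_i$. For $l=l_0,\dots,1$, let $W_l$ be the Minkowski average of the $S_i^l$, and let $S_i^{l-1}=S_i^l\cap2^lW_l$. The average $W_0$ of the $S_i^0$ has volume at least $e^{-d}v$, by the estimate above and Brunn--Minkowski. If $N_F(u)=1$, then
\[
h_{W_{l-1}}(u)\le\avg_i\min\{h_i(u),2^lh_{W_l}(u)\}\le\big(2^lh_{W_l}(u)\big)^{1-\alpha}.
\]
Also $h_{W_{l_0}}(u)\le|F|^{1/\alpha}$, and $\sum_l l(1-\alpha)^l$ converges. Hence $h_{W_0}(u)\le C$ when $l_0$ is large, so $W_0\subset CW_F$.

(b) The body $W_F$ is the polar of $\Sigma=\{N_F\le1\}$. Choose $u_1,\dots,u_d\in\Sigma$ with the largest determinant. Every $u\in\Sigma$ is a combination of them with coefficients in $[-1,1]$. At least half of the indices satisfy $\sum_kh_i(u_k)^\alpha\le2d$, and for them $h_i\le d(2d)^{16}$ on $\Sigma$.
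\end{proof}

\subsection{A potential for partitions}

The quadratic penalty below is borrowed from Roudneff's proof of Tverberg's theorem \cite{Ro}. The translation of a log-concave measure in Step 5 is the argument behind the dual Sudakov inequality, which was used to sparsify sums of norms in \cite{JLLS}.

\begin{proposition}\label{prop}
Let $0<\eps\le1$ and $(2+\eps)(d+1)R\le n\le4(d+1)R$. Let $S_1,\dots,S_n$ be symmetric convex bodies and $a_1,\dots,a_n\in\rr^d$. There are a point $p$ and disjoint sets $F,A_1,\dots,A_R\subset\{1,\dots,n\}$ such that $|F|\ge\eps n/4$ and, for all but at most $\eps R/2$ indices $j$,
\[
p+e^{-C/\eps}\,W_F\subset\conv\bigcup_{i\in A_j}(a_i+S_i).
\]
\end{proposition}

\begin{proof}
Note that $n\le8dR$. Put $\eta=\eps/100$, $\gamma=C_1/\eps$ and $\Gamma=e^{2\gamma}$. For $1\le k\le k_0$ put
\[
s_k=\eta^22^{-k},\qquad w_k=s_k^2/d,\qquad m_k=s_k^2d,\qquad\theta_k=\Gamma d/s_k^5,
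\]
and let $g_{ik}$ be the indicator of $\{u:h_i(u)\ge\theta_k\}$. The absolute constants $C_1,C_2$ and the integer $k_0$ are fixed below. A \emph{state} consists of
\begin{itemize}
\item probability vectors $(\lambda_{ij})_i$, for $j\le R$, with disjoint supports $A_j$;
\item non-empty \emph{cores} $I_j\subset A_j$;
\item numbers $0\le x_{ijk}\le\min\{\eta,\lambda_{ij}/w_k\}$ and $0\le y_{ik}\le1$.
\end{itemize}
Let $\varphi(x)=x+x^2/\eta$, $b_j=\sum_i\lambda_{ij}a_i$ and $\bar b=\avg_jb_j$. Define functions on $\rr^d$ by
\[
f_j=\sum_{i\in I_j}\lambda_{ij}h_i,\quad
\bar h_j=\sum_i\lambda_{ij}h_i,\quad
U_k=\frac{m_k}n\sum_iy_{ik}g_{ik},\quad
O_{jk}=\sum_i\varphi(x_{ijk})g_{ik}.
\]
Put $Z_j=\int e^{-f_j}$ and $Y_{jk}=\int e^{-f_j+U_k-O_{jk}}$. Let $\pi_j$ and $\pi_{jk}$ be the corresponding probability measures, with expectations $\E_j$ and $\E_{jk}$. For $\Lambda>0$, consider
\begin{align*}
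\Phi={}&\sum_j\Big(-\log Z_j-\gamma|I_j|+\sum_i\lambda_{ij}^2-\Lambda|b_j-\bar b|^2\Big)\\
&+\sum_{j,k}s_k\Big(-\log Y_{jk}-s_k\sum_ix_{ijk}+C_2s_k\frac{m_k}n\sum_iy_{ik}\Big).
\end{align*}
This function is upper semicontinuous on the closure of the set of states, and deleting a core element of weight zero increases it. So some state maximizes $\Phi$. We fix such a state.

\smallskip
\noindent\textbf{Step 1: basic estimates.}
Adding $i\in A_j\setminus I_j$ to $I_j$ does not increase any $Y_{jk}$. Maximality therefore gives $\E_je^{-\lambda_{ij}h_i}\ge e^{-\gamma}$, and so $\pi_j(\lambda_{ij}h_i\le\gamma+1)\ge e^{-\gamma}/2$. By (F3),
\[
\E_j\lambda_{ij}h_i\le(\gamma+1)(1+4e^\gamma)\le\Gamma .
\]
Homogeneity gives $\E_jf_j=d$. We also have $O_{jk}\le2\bar h_j/(w_k\theta_k)$. Thus
\begin{equation}\label{eq:O}
O_{jk}\le\frac{2s_k^3}\Gamma\bar h_j,\qquad
\sum_j\E_jO_{jk}\le\frac{2s_k^3}\Gamma\sum_j\E_j\bar h_j\le32s_km_kR\le m_kR.
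\end{equation}
Jensen's inequality and $U_k\le m_k$ give
\begin{equation}\label{eq:Y}
Z_je^{-\E_jO_{jk}}\le Y_{jk}\le Z_je^{m_k}.
\end{equation}
Compare with the state in which $x_{ijk}=0$ for all $i$ and one pair $(j,k)$. This yields $s_k\sum_ix_{ijk}\le m_k+\E_jO_{jk}$, so
\begin{equation}\label{eq:x}
\sum_{i,j}x_{ijk}\le2s_kdR.
\end{equation}
In particular, at most $2\eta dR$ triples $(i,j,k)$ have $x_{ijk}=\eta$.

\smallskip
\noindent\textbf{Step 2: the cores are small.}
Suppose $|I_j|>d$. Each term in the mixed volume expansion of $\vol\sum_{i\in I_j}\lambda_{ij}S_i$ is non-negative and involves at most $d$ bodies. Hence some $d$ of the summands retain a fraction $2^{-|I_j|}$ of this volume. Now $Z_j$ is $d!$ times the volume of the polar of the sum. By (F2), passing to the smaller core multiplies $Z_j$ by at most $C^d2^{|I_j|}$. Maximality and \eqref{eq:Y} give
\[
\gamma(|I_j|-d)\le2(Cd+|I_j|)+\sum_ks_k(m_k+\E_jO_{jk}).
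\]
Summing over these $j$ gives $\sum_j|I_j|\le(1+C/\gamma)dR$. We fix $C_1$ so that this is at most $(1+\eta)dR$.

\smallskip
\noindent\textbf{Step 3: many bodies are unused.}
Let $T_j$ be the set of $i\in A_j\setminus I_j$ with $x_{ijk}<\eta$ for all $k$. Suppose $\delta\in\rr^{T_j}$ satisfies the $d+1$ equations $\sum_i\delta_i\lambda_{ij}(a_i,1)=0$. For $i\in T_j$, multiply $\lambda_{ij}$ and all $x_{ijk}$ by $1+t\delta_i$. For small $|t|$ this is a state with the same $b_j$ and $f_j$. The second derivative of $\Phi$ at $t=0$ is $P(\delta)-P'(\delta)$, where
\begin{align*}
P(\delta)&=\sum_i\delta_i^2\Big(2\lambda_{ij}^2+\frac2\eta\sum_ks_kx_{ijk}^2\E_{jk}g_{ik}\Big),\\
P'(\delta)&=\sum_ks_k\operatorname{Var}_{\pi_{jk}}\Big(\sum_i\delta_ix_{ijk}\varphi'(x_{ijk})g_{ik}\Big).
\end{align*}
The form $P$ is diagonal and positive definite, and $P'$ is positive semidefinite. Since $\varphi'\le3$ on $[0,\eta]$, each diagonal entry of $P'$ is at most $5\eta$ times that of $P$. So $P^{-1/2}P'P^{-1/2}$ has at most $5\eta|T_j|$ eigenvalues that are at least one. Hence $P-P'$ is positive definite on a subspace of dimension at least $(1-5\eta)|T_j|$. By maximality, no non-zero vector of this subspace satisfies the equations. Therefore $(1-5\eta)|T_j|\le d+1$.

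Together with Steps 1 and 2, this gives $\sum_j|A_j|\le2(d+1)R+8\eta n$. The set $F$ of unused indices thus has size at least $\eps n/3-8\eta n\ge\eps n/4$.

\smallskip
\noindent\textbf{Step 4: inserting an unused body.}
Fix $i_0\in F$ and $j$. Multiply all $\lambda_{ij}$ and $x_{ijl}$ by $1-t$, and give $i_0$ weight $t$ in part $j$. We may also set $x_{i_0jk}=t/w_k$ for one index $k$. The right derivative of $\Phi$ at $t=0$ is non-positive, and it is at least
\[
\frac{s_k}{w_k}(\E_{jk}g_{i_0k}-s_k)-2\Lambda\langle b_j-\bar b,a_{i_0}-b_j\rangle-d-2-\sum_ls_l\Big(\E_{jl}f_j+3\sum_ix_{ijl}\Big).
\]
The first term is absent if no $k$ is used. By \eqref{eq:Y}, $\KL(\pi_{jl}\|\pi_j)\le m_l+\E_jO_{jl}$. Since $\E_je^{f_j/2}=2^d$, (F4) gives $\E_{jl}f_j\le2(m_l+\E_jO_{jl}+d)$. Now sum over $j$, and use \eqref{eq:O}, \eqref{eq:x} and
\[
-\sum_j\langle b_j-\bar b,a_{i_0}-b_j\rangle=\sum_j|b_j-\bar b|^2.
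\]
We obtain, with $C$ independent of $C_2$,
\begin{equation}\label{eq:free}
\Lambda\sum_j|b_j-\bar b|^2\le CdR,\qquad\sum_j\E_{jk}g_{i_0k}\le Cs_kR.
\end{equation}
Fix $C_2>C$. The derivative $\partial\Phi/\partial y_{ik}$ has the sign of $C_2s_kR-\sum_j\E_{jk}g_{ik}$. It is positive for $i\in F$, and it must be non-negative whenever $y_{ik}>0$. Therefore
\begin{equation}\label{eq:U}
y_{ik}=1\quad(i\in F),\qquad\sum_j\E_{jk}U_k\le C_2s_km_kR.
\end{equation}

\smallskip
\noindent\textbf{Step 5: containment.}
Fix $u\ne0$ and let $v$ have law $\pi_j$. Translating the integral $Y_{jk}$ by $u$, and using the triangle inequality and Jensen's inequality, we get
\[
\E_j(U_k-O_{jk})(u+v)-f_j(u)\le\log(Y_{jk}/Z_j)\le\E_{jk}U_k.
\]
The last inequality holds because $\KL(\pi_{jk}\|\pi_j)\ge0$. Since $\pi_j$ is even and $h_i$ is convex, $h_i(u+v)\ge h_i(u)$ with probability at least $1/2$. By \eqref{eq:O} and \eqref{eq:U},
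\[
\frac{m_k}{2n}\,\#\{i\in F:h_i(u)\ge\theta_k\}\le2\bar h_j(u)+\E_{jk}U_k+\frac{2s_k^3}\Gamma\E_j\bar h_j.
\]
Scale $u$ so that $\bar h_j(u)=s_km_k$. It follows that, for every $u\neq0$, the proportion of $i\in F$ with $h_i(u)\ge\Gamma s_k^{-8}\bar h_j(u)$ is at most a number $p_{jk}$ that does not depend on $u$, where
\[
\sum_jp_{jk}\lesssim s_kR/\eps\lesssim\eps2^{-k}R.
\]
Fix $k_0$ so large that this forces $p_{jk_0}<1/n$. Then no $i\in F$ reaches the last threshold, and
\[
N_F^\alpha\le(\Gamma s_1^{-8}\bar h_j)^\alpha\Big(1+\sum_k2^{k/2}p_{jk}\Big).
\]
By Markov's inequality, the last sum is at most $C$ for all but $\eps R/2$ indices $j$. For the remaining $j$ we have $N_F\le e^{C/\eps}\bar h_j$.

Finally, let $\Lambda\to\infty$ along a sequence on which the sets $A_j$ and the exceptional indices are constant and the weights converge. By \eqref{eq:free}, all $b_j$ tend to one point $p$. In the limit, the convex hull of part $j$ contains $p+\sum_i\lambda_{ij}S_i$. This sum has support function $\bar h_j$, which finishes the proof.
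\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
By (F1), each body contains some $a_i+S_i$ with $\vol S_i\ge2^{-d}$. Put $\eps'=\eps/4$ and $R=r+\lfloor\eps'r\rfloor$. Apply Proposition \ref{prop} with $\eps'$ to $\lceil(2+\eps')(d+1)R\rceil$ of the bodies. At most $\lfloor\eps'r\rfloor$ parts are exceptional, so $r$ parts contain $p+e^{-C/\eps}W_F$. Lemma \ref{lem:power}(a) bounds the volume of this set.
\end{proof}

\section{Tverberg results with a probabilistic proof}\label{sec:prob}

In this section we prove Theorem \ref{thm:main}. Write $n=mr$ and $L=\log m$, and assume $m\ge C_0dL^4$. We will choose a small absolute constant $c_1$, and then $C_0$ large in terms of $c_1$. Implicit constants depend on neither.

\subsection{Geometric means and concentration}

Let $S_K$ denote the surface area measure of $K$. If the origin is interior to $K$, then $dV_K=h_K\,dS_K/(d\vol K)$ is a probability measure on the sphere. The symmetric case of the following inequality was conjectured in \cite{BLYZ} and proved in \cite{OA}.

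\begin{theoremp}[Liu, Sun, Xiong \cite{LSX}]
If the convex bodies $K,K'\subset\rr^d$ have their centroids at the origin, then
\[
\int\log\frac{h_{K'}}{h_K}\,dV_K\ge\frac1d\log\frac{\vol K'}{\vol K}.
\]
\end{theoremp}

\begin{lemma}\label{lem:geo}
Let $g$ be a weighted geometric mean of the support functions of finitely many convex bodies of volume one with centroids at the origin. Then $\vol[g]\ge1$.
\end{lemma}

\begin{proof}
Let $G=[g]$, and let $K$ be the translate of $G$ with centroid at the origin. By Aleksandrov's lemma, $g=h_G$ almost everywhere for $S_K$ \cite{Sch}. Average the inequality above over the bodies and apply Jensen's inequality:
\[
-\frac1d\log\vol G\le\int\log\frac{h_G}{h_K}\,dV_K\le\log\int\frac{h_G}{h_K}\,dV_K=0.\qedhere
\]
\end{proof}

Let $\P_q$ be the law of a random subset of a finite set that contains each element independently with probability $q$. The next lemma is a form of Talagrand's inequality for the two-point space \cite{Ta}.

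\begin{lemma}\label{lem:tal}
Let $q\le1/2$, and let $\mathcal B,\mathcal D$ be families of subsets of a finite set. If $|A\setminus A'|\ge j$ for all $A\in\mathcal B$ and $A'\in\mathcal D$, then $\P_q(\mathcal B)\,\P_{2q}(\mathcal D)\le2^{-j}$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal D$ is non-empty and closed under taking subsets. Put $\delta(A)=\min_{A'\in\mathcal D}|A\setminus A'|$. It suffices to prove $\E_q2^{\delta}\le1/\P_{2q}(\mathcal D)$, which we do by induction on the ground set. Let $a\ge b$ be the $\P_{2q}$-measures of the sections of $\mathcal D$ without and with the last element, and let $x=b/a$. The induction hypothesis gives $\E_q2^\delta\le(1-q)/a+q\min\{1/b,2/a\}$. Hence
\[
a\,\E_q2^\delta\le1+2q(1-x)\le\frac1{1-2q(1-x)}=\frac a{\P_{2q}(\mathcal D)}.\qedhere
\]
\end{proof}

\subsection{Reduction to a bounded family}

\begin{lemma}\label{lem:base}
After a translation, there are a symmetric convex body $B$, a point $p_0$, and $r+1$ disjoint subfamilies of $\mathcal F$ with the following properties. The convex hull of each of the first $r$ contains $p_0+B$. The last one, $\{K_i:i\in F_0\}$, has at least $n/16$ members, all contained in $DB$, where $D=Cd^{18}\ge1$.
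\end{lemma}

\begin{proof}
Use $(d+1)r$ bodies and Tverberg's theorem to get $r$ groups whose hulls share a point, which we take as the origin. There remain $n'\ge n/2$ bodies $K_i$. Apply (F1) to $K_i'=\conv(K_i\cup\{0\})$ to get a translate of a symmetric body $S_i$ inside $K'_i$. Then $K_i\subset K_i'-K_i'\subset2dS_i$.

Apply Proposition \ref{prop} to these translates, with $\eps=1$ and $R=\lfloor n'/(3d+3)\rfloor\ge2r$. We obtain $r$ parts containing $p_0+B$, where $B=cW_F$. Join each of them to one of the Tverberg groups. Lemma \ref{lem:power}(b) gives $F_0\subset F$.
\end{proof}

\subsection{Good samples}

The centroids $a_i$ of the bodies $K_i$ can be spread very unevenly. We discard outliers, in the spirit of \cite{DV}, and then prove uniform bounds for a random sample by the entropy method of \cite{Ca}.

For $z=(u,u_0)\in\rr^{d+1}$, put $x_i(z)=\langle a_i,u\rangle+u_0$ and $\|z\|=h_B(u)+|u_0|$. Then $|x_i(z)|\le D\|z\|$. Let
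\[
\rho(x)=\int_0^{|x|}\min\{a,1\}\,da,\qquad q=\frac1{6r},\qquad\kappa=\frac{c_1}L,\qquad\zeta=\frac1{Dm^4}.
\]
For $F\subset F_0$, define
\[
H_F(z)=q\sum_{i\in F}\rho(x_i(z)),\qquad Z(F)=\int e^{-\kappa H_F(z)-\zeta\|z\|}\,dz.
\]
Fix a set $F$ that maximizes $\log Z(F)+\ell|F|$, where $\ell=\kappa q/(300L^2)$. Write $H=H_F$, and let $\pi$ be the corresponding probability measure, which is even and log-concave.

Since $\kappa H_{F_0}\le mD\|z\|$, we have $\log(Z(F)/Z(F_0))\lesssim dL$. Thus $\ell\,|F_0\setminus F|\lesssim dL$, and $|F|\ge n/32$ if $C_0$ is large. So $\bar m=q|F|$ lies between $m/192$ and $m/6$.

Comparing $F$ with $F\setminus\{i\}$ and using Jensen's inequality gives $\E_\pi\rho(x_i)\le1/(300L^2)$ for $i\in F$. Hence $\pi(|x_i|>1/(4L))\le e^{-2}$, and (F3) gives
\begin{equation}\label{eq:small}
\pi(|x_i|\ge1/2)\le1/m,\qquad\E_\pi e^{|x_i|}\le2\qquad(i\in F).
\end{equation}

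Let $\pi_z$ be the translate of $\pi$ by $z$, and put $E(z)=\kappa H(z)+\zeta\|z\|+1$. We have $\rho(y+x)+\rho(y-x)-2\rho(y)\le4\rho(x)$, and $\pi$ is even. Together with (F4) and \eqref{eq:small}, this gives
\begin{equation}\label{eq:KL}
\KL(\pi_z\|\pi)\le2E(z),\qquad|x_i(z)|\le3E(z)\quad(i\in F).
\end{equation}

Let $\mu$ be $q$ times the counting measure on $F$, and let $\sigma_A$ be the counting measure on $A\subset F$. For a measure $\sigma$ on $F$, write $N_\sigma(z,a)=\sigma\{i:x_i(z)\ge a\}$. We call $A$ \emph{good} if $\bar m/2\le|A|\le2\bar m$ and both
\[
\exp\big(N_{\sigma_A}(z,\tfrac32)-2N_\mu(z,\tfrac32)\big)\quad\text{and}\quad
\exp\big(\tfrac12N_\mu(z,\tfrac32)-N_{\sigma_A}(z,\tfrac32)\big)
\]
have $\pi$-integral at most $100$. For fixed $z$, each has $\P_q$-expectation at most one. So $\P_q(A\text{ is good})\ge0.9$. Let $p=\avg_{i\in F}a_i$.

\begin{lemma}\label{lem:good}
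Let $A$ be good and $\zeta\|z\|\le1$, and write $x_i=x_i(z)$.
\begin{enumerate}
\item[(i)] If $\{\sigma,\sigma'\}=\{\sigma_A,\mu\}$, then $\int(x-2)_+\,d\sigma\lesssim\int(x-1)_+\,d\sigma'+LE(z)$.
\item[(ii)] We have $LE(z)\lesssim c_1\sum_{i\in A}\rho(x_i)+L$.
\item[(iii)] There are weights $w_i\in[1,C]$ with $\sum_{i\in A}w_i(a_i-p)\in m^{-2}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, for every $z'$ and $\sigma\in\{\sigma_A,\mu\}$,
\[
\tfrac12N_\sigma(z',2)\le\E_{\pi_{z'}}N_\sigma(\cdot,\tfrac32)\le N_\sigma(z',1)+1.
\]
Apply (F4) to $\pi_{z'}$ with $z'=z/a$, using goodness and \eqref{eq:KL}. For all $a>0$ we get
\begin{equation}\label{eq:count}
N_\sigma(z,2a)\lesssim N_{\sigma'}(z,a)+E(z/a).
\end{equation}
Here $E(z/a)\le E(z)/a+1$ for $a\ge1$, and $E(z/a)\le E(z)/a^2$ for $a\le1$. The left side of \eqref{eq:count} vanishes for $a>a_*=\max\{1,\max_{i\in F}|x_i|\}$. Moreover, $a_*\le3E(z)$ by \eqref{eq:KL}, and $\log a_*\le\log(D/\zeta)\lesssim L$.

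Integrating \eqref{eq:count} over $1\le a\le a_*$ gives (i).

For (ii), take $\sigma=\mu$, multiply by $\min\{a,1\}$, and integrate over $1/m\le a\le a_*$. Doing this for $z$ and $-z$ gives $H(z)\lesssim\sum_A\rho(x_i)+LE(z)$. Since $LE(z)\le c_1H(z)+2L$, (ii) follows when $c_1$ is small.

For (iii), consider any $z=(u,-\langle p,u\rangle)$ with $u\ne0$. Then $\int x\,d\mu=0$ and $\|z\|\le2Dh_B(u)$. We claim that
\begin{equation}\label{eq:bal}
\sum_A(x_i)_+\lesssim\sum_A(x_i)_-+m\zeta\|z\|.
\end{equation}
By homogeneity, assume that the larger of $\int|x|\,d\mu/(8\bar m)$ and $\zeta\|z\|$ equals one. Then $LE(z)\le8c_1\bar m+2L$, and (i) gives $\sum_A(x_i)_+\lesssim\bar m$. This proves \eqref{eq:bal} if $\zeta\|z\|=1$. Otherwise $\int x_-\,d\mu=4\bar m$. Applying (i) to $-z$ gives $2\bar m\lesssim\sum_A(x_i)_-+8c_1\bar m+2L$, so $\bar m\lesssim\sum_A(x_i)_-$. The claim follows.

By \eqref{eq:bal}, for a suitable $C$ and every $u$,
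\[
\min_{w\in[1,C]^A}\Big\langle\sum_Aw_i(a_i-p),u\Big\rangle\le m^{-2}h_B(u).
\]
The separation theorem now gives (iii).
\end{proof}

\subsection{From a random witness to a fixed one}

Let $h_i$ be the support function of $K_i-a_i$. For each good $A$, fix weights as in Lemma \ref{lem:good}(iii) and put
\[
g_A=\exp\Big(\frac{\sum_Aw_i\log h_i}{\sum_Aw_i}\Big),\qquad G_A=[g_A].
\]
By Lemma \ref{lem:geo}, $\vol G_A\ge1$. For $A'\subset F$, define the convex set
\[
Q(A')=\bigcap_{A''\text{ good}}\Big(\conv\bigcup_{i\in A'\cup A''}(K_i-p)+\frac1mB\Big).
\]
The following lemma is the key step. It says that each missing body costs only a dilation by $e^{CL/m}$.

\begin{lemma}\label{lem:stable}
If $A$ is good and $A'\subset F$, then
\[
G_A\subset\exp\big(CL(|A\setminus A'|+1)/m\big)\,Q(A').
\]
\end{lemma}

\begin{proof}
Fix a good $A''$, and let $h$ be the support function of the corresponding set in the definition of $Q(A')$. Lemma \ref{lem:good}(iii) for $A''$ gives $h\ge h_B/(2m)$. It is therefore enough to bound $g_A(u)$ when $h(u)=1$.

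For such $u$ we have $h_B(u)\le2m$, so $\log h_i(u)\lesssim L$ for all $i\in F$. The vector $z=(u,-\langle p,u\rangle)$ satisfies $\zeta\|z\|\le1$. Write $x_i=x_i(z)$ and $J=A\setminus A'$. For $i\in A'\cup A''$ we have $0<h_i(u)\le1-x_i$.

We use $\log(1-x)\le-x-\rho(x)/4$ for $x<1$. We also use $|\sum_Aw_ix_i|\le1$, which follows from Lemma \ref{lem:good}(iii). Since $1\le w_i\le C$ and $\rho(x)\le|x|$,
\begin{align*}
\sum_Aw_i\log h_i(u)&\le CL|J|+1+\sum_J\Big(w_ix_i+\frac{\rho(x_i)}4\Big)-\frac14\sum_A\rho(x_i)\\
&\le CL(|J|+1)+C\sum_A(x_i-4)_+-\frac14\sum_A\rho(x_i).
\end{align*}
Now apply Lemma \ref{lem:good}(i) to $A$ at $z/2$, then to $A''$ at $z$, and then apply (ii) to $A$. As $x_i\le1$ on $A''$, we get
\[
\sum_A(x_i-4)_+\lesssim\int(x-2)_+\,d\mu+LE(z)\lesssim LE(z)\lesssim c_1\sum_A\rho(x_i)+L.
\]
For small $c_1$, the negative term absorbs this multiple of $\sum_A\rho(x_i)$. Dividing by $\sum_Aw_i\ge\bar m/2$ finishes the proof.
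\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta=\max\{1/(rm),\,m^{-d}/3\}$ and $t=\log(10(d+1)/\delta)$. Then $1\le t\lesssim\min\{\log(mr),dL\}$. Define
\[
X=\{y:\P_{2q}(y\notin Q(A'))\le e^{-t}\},\qquad
P(y)=\P_q(A\text{ is good and }y\in G_A).
\]

We first show that $X$ is large. Suppose $P(y)\ge s>0$, and put $j=\lceil\log_2(e^t/s)\rceil$. Let $\mathcal B$ be the family of good $A$ with $y\in G_A$. Let $\mathcal D$ be the family of $A'$ with $y\notin e^{CLj/m}Q(A')$, where $C$ is the constant of Lemma \ref{lem:stable}. That lemma gives $|A\setminus A'|\ge j$ for $A\in\mathcal B$ and $A'\in\mathcal D$. By Lemma \ref{lem:tal}, $\P_{2q}(\mathcal D)\le e^{-t}$, that is, $y\in e^{CLj/m}X$. Consequently
\[
\vol\{P\ge s\}\le e^{\beta t}s^{-\beta}\vol X,\qquad\text{where }\beta=CdL/m\le1/2.
\]
Let $P_0\ge0.9$ be the probability that $A$ is good. Since $\vol G_A\ge1$,
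\[
P_0\le\int P(y)\,dy=\int_0^{P_0}\vol\{P\ge s\}\,ds\le\frac{e^{\beta t}P_0^{1-\beta}}{1-\beta}\vol X.
\]
Hence $Y=\conv X$ has volume at least $e^{-4\beta t}$.

By Carath\'eodory's theorem, each point of $Y$ lies outside $Q(A')$ with probability at most $(d+1)e^{-t}$. So, with probability at least $0.9$, the set $Q(A')$ misses at most a fraction $\delta$ of the volume of $Y$.

Assign the elements of $F$ independently to sets $A_j',A_j''$, for $j\le2r$. Each $A'_j$ is chosen with probability $2q$ and each $A''_j$ with probability $q$. For each $j$, with probability at least $0.8$, the set $A_j''$ is good and $Q(A_j')$ misses at most a fraction $\delta$ of $Y$. In some outcome this holds for $r$ indices, say $j\le r$. We claim that
\[
\vol\bigcap_{j\le r}Q(A_j')\ge(1-1/m)^d\vol Y.
\]
This is clear if $\delta=1/(rm)$. Suppose $\delta=m^{-d}/3$, and let $y_0$ be the centroid of $Y$. A halfspace with $y_0$ on its boundary contains a fraction at least $1/e$ of $Y$ \cite{Gr}. For $y\in Y$, a halfspace containing $(1-1/m)y+y_0/m$ therefore contains a fraction at least $m^{-d}/e>\delta$ of $Y$. So every such point lies in every $Q(A_j')$, and the claim follows.

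Finally, join the bodies indexed by $A_j'\cup A_j''$ to the $j$-th subfamily of Lemma \ref{lem:base}. The convex hull of the resulting part contains
\[
\frac m{m+1}\conv\bigcup_{i\in A'_j\cup A''_j}K_i+\frac{p_0+B}{m+1}\ \supset\ \frac{mp+p_0}{m+1}+\frac m{m+1}Q(A_j').
\]
These $r$ hulls intersect in volume at least $\exp(-4\beta t-Cd/m)$, as we needed.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{Optimality of the number of sets}

Both lower bounds come from one observation. Let $P$ be a polytope, and suppose that each of its facet inequalities is violated by at most $r-1$ members of $\mathcal F$. In any partition into $r$ parts, each of these inequalities holds on some part. Hence $T_r(\mathcal F)\le\vol P$.

First let $P$ be an arbitrarily small cube, as in the classical example of \cite{BKP}. For each facet, take $r-1$ copies of the box of volume one obtained by pushing that facet outwards. This shows that $2d(r-1)$ bodies guarantee no positive volume.

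\begin{proof}[Proof of the lower bound in Corollary \ref{cor}]
Let $k$ be the largest integer with $(k-2)2^k\le1/\eps$. Then $3\le k\le\log_2(1/\eps)\le d$ and $2^k\ge1/(2k\eps)$. Let $O$ be the unit ball of $\ell_1^k$. For a sign vector $e$, the body $\conv(O\cup\{e/(k-2)\})$ violates exactly one facet inequality of $O$. Its volume is
\[
\Big(1+\frac{2^{1-k}}{k-2}\Big)\vol O\ge(1+2\eps)\vol O.
\]
Let $P$ be the product of $\lfloor d/k\rfloor$ copies of $O$ and a cube of the remaining dimension. For each factor $O$ and each $e$, take $r-1$ copies of $P$ with that factor enlarged in this way. Scale so that these bodies have volume one. Then $T_r(\mathcal F)\le1/(1+2\eps)<1-\eps$, while
\[
|\mathcal F|=(r-1)\lfloor d/k\rfloor2^k\ge\frac{(r-1)d}{4\eps k^2}.\qedhere
\]
\end{proof}

\subsection{Dependence on the number of parts}

We do not know whether the factor $\min\{\log r,d\}$ in Corollary \ref{cor} is necessary. It enters only when we pass from points that each part is likely to contain to a set that all parts contain. We also do not know whether the exponential loss in Theorem \ref{thm:few} is necessary. The following statement would settle both questions.

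\begin{problem}
Is there an absolute constant $C$ such that, for all $d$, $r$ and $m\ge Cd$, every family of $mr$ convex bodies of volume one in $\rr^d$ satisfies $T_r(\mathcal F)\ge e^{-Cd/m}$?
\end{problem}

\end{document}
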